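\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bbm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\lmod}[1]{#1\text{-}\mathrm{mod}}
\newcommand{\bimod}[1]{#1\text{-}\mathrm{mod}\text{-}#1}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\rY}{\mathrm{Y}}
\newcommand{\rZ}{\mathrm{Z}}

\begin{document}

\title[Universal $2$-categories of dual projection functors]
{Universal $2$-categories generated by\\ dual projection functors}
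\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct one finite dimensional algebra whose dual projection functors generate a $2$-category
containing every finitary $2$-category $2$-fully. Over the algebraic closure of a prime field, the
three maximal ideals of a suitable algebra with three simple modules already suffice. This is part
of a dichotomy: an oriented graph either has no oriented cycles and produces only finitary
$2$-categories, or it produces a universal one. The main tool is a finite generation theorem. Over
such a field, every controlled wild algebra has a bimodule whose tensor powers contain all
finite dimensional bimodules as direct summands.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Finitary $2$-categories were introduced in \cite{MM1} as $2$-analogues of finite dimensional algebras.
They include fusion categories, Soergel bimodules over coinvariant algebras and linearizations of
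finite monoids. Most of their theory concerns the fiat case, in which adjunctions are available, see
\cite{Mi} for a survey. Looking for tractable examples without adjunctions, Grensing and Mazorchuk
\cite{GM1,GM2} considered {\em dual projection functors}, that is, functors given by tensoring with
two-sided ideals of a finite dimensional algebra. For the path algebra of an admissible tree quiver they
classified the indecomposable $1$-morphisms of the resulting $2$-category and proved that the maximal
ideals generate a Hecke-Kiselman monoid. Later work treated arbitrary trees \cite{Zh} and non-uniformly
oriented cycles \cite{Fo}. All these algebras are hereditary, and the corresponding $2$-categories are
governed by the combinatorics of paths.

The aim of this paper is to find out which $2$-categories the construction produces for arbitrary
algebras. The answer is that it produces all of them, and that one algebra is enough. We construct an
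algebra with two simple modules whose dual projection functors generate a {\em universal}
$2$-category. It contains, $2$-fully, every finitary $2$-category, and also the category of all
bimodules over every finite dimensional algebra. As for a corner $eAe$ of an algebra $A$, the identity
of the smaller $2$-category becomes an idempotent in the larger one.

Over $\overline{\mathbb{Q}}$ and $\overline{\mathbb{F}}_p$ we prove more. It suffices to use the
functors given by maximal ideals, which for trees are the Hecke-Kiselman generators of \cite{GM2}. Fix
a connected oriented graph $\Gamma$ and consider all algebras whose quiver, up to multiplicities of arrows, is
$\Gamma$. If $\Gamma$ has no oriented cycles, then these functors always generate a finitary
$2$-category. If $\Gamma$ has an oriented cycle, then for one of these algebras they generate a
universal $2$-category. In particular, all fusion categories and all finite monoids can be found among
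direct summands of tensor products of three fixed ideals.

Behind both results is a statement about bimodules. Over the same two kinds of fields, every controlled
wild algebra, for example every wild hereditary algebra, has a bimodule such that {\em each} finite
dimensional bimodule is a direct summand of one of its tensor powers. Thus the category of all bimodules, despite being
wild, is generated by one object under tensor products and direct summands.

Let us compare this with earlier realization results. That one module category can contain all the
others is classical, see \cite{Br}. Our results are monoidal versions of this fact with the additional
feature of finite generation, in the spirit of Higman's universal group \cite{Hi}. Abelian monoidal
categories with exact tensor product were embedded into bimodules over a ring, with no finiteness
condition on the ring, in \cite{Ha}. Unitary fusion categories have fully faithful realizations by
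bimodules over von Neumann algebras, see \cite{FR,HP}. Actions of tensor categories on tensor algebras
and path algebras are studied in \cite{EKW,Be}. In the finitary setting, $2$-fullness was introduced in
\cite{MM3}, where it is established for the action of a strongly regular cell of a fiat $2$-category on
its cell $2$-representations.

Section~\ref{s2} collects the preliminaries. In Section~\ref{s3} we realize an arbitrary finitary
$2$-category $2$-fully by bimodules, see Theorem~\ref{thmfull}, and move these bimodules to one fixed
Kronecker algebra. Section~\ref{s4} contains the finite generation results, Theorems~\ref{thmgen} and
\ref{thmwild}. The idea is to treat the arrows of the Kronecker quiver as registers and bimodules as
instructions. Computing with a bounded number of registers is a familiar device in complexity theory,
compare \cite{BC}. Section~\ref{s5} studies compositions of dual projection functors for quivers with
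relations. The main results, Theorems~\ref{thmmain1} and \ref{thmmain2}, are proved in Section~\ref{s6},
where we also discuss their hypotheses.

\section{Preliminaries}\label{s2}

\subsection{Notation and setup}\label{s2.1}

We fix an algebraically closed field $\Bbbk$ and write $\otimes$ for $\otimes_{\Bbbk}$. We call $\Bbbk$
{\em minimal} if it is algebraic over its prime field. Categories and functors are $\Bbbk$-linear. All
modules and bimodules are finite dimensional, and so are all algebras, apart from free algebras and path
algebras of quivers with oriented cycles. Paths are composed from right to left. The trivial path at a
vertex $i$ is $e_i$, and $V_i:=e_iV$ for a left module $V$.

We identify a $B$-$A$--bimodule $N$ with the functor $N\otimes_A{}_-:\lmod{A}\to\lmod{B}$. By the
Eilenberg-Watts theorem, every right exact functor is of this form, and natural transformations
correspond to bimodule homomorphisms. Composition of functors, or tensor product of bimodules, is
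denoted by juxtaposition. We write $N\mid N'$ if $N$ is isomorphic to a direct summand of $N'$. A module
is {\em generated by} a module $P$ if it is a quotient of a direct sum of copies of $P$.

\subsection{$2$-categories of dual projection functors}\label{s2.2}

A $\Bbbk$-linear $2$-category $\cC$ is {\em finitary} if it has finitely many objects, its identity
$1$-morphisms are indecomposable, and each $\cC(\mathtt{i},\mathtt{j})$ is equivalent to the category
of projective modules over some algebra. We regard $\cC$ as the monoidal category
$\bigoplus_{\mathtt{i},\mathtt{j}}\cC(\mathtt{i},\mathtt{j})$ with unit
$\mathbbm{1}=\bigoplus_{\mathtt{i}}\mathbbm{1}_{\mathtt{i}}$, in which non-composable $1$-morphisms
have product zero. Conversely, a monoidal category is regarded as a $2$-category with one object.

Let $A$ be an algebra with maximal two-sided ideals $J_1,J_2,\dots,J_n$. The {\em dual projection
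functor} of a two-sided ideal $I$ is $I\otimes_A{}_-$, and the functors $\rF_i:=J_i\otimes_A{}_-$ are
called {\em special}, see \cite[Subsections~3.4 and 3.5]{GM2}. We consider two full monoidal
subcategories of $\bimod{A}$, both closed under direct sums and direct summands:
\begin{itemize}
\item $\cP_A$ is generated by all dual projection functors;
\item $\cF_A\subset\cP_A$ is generated by $\rF_1,\rF_2,\dots,\rF_n$.
\end{itemize}
For hereditary $A$, the first one is, up to biequivalence, the $2$-category of
\cite[Subsection~5.5]{GM2}.

\subsection{Embeddings}\label{s2.3}

An {\em embedding} of one monoidal category into another is a full and faithful functor $\Phi$ together
with natural isomorphisms $\Phi(F)\Phi(G)\cong\Phi(FG)$ compatible with associativity. If an embedding
exists, we say that the second category {\em contains} the first. We do not ask that $\Phi$ preserve the
unit. This is unavoidable if one category is to contain all the others, since a unital embedding
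prescribes $\mathrm{End}(\mathbbm{1})$. Compositions of embeddings are embeddings.

We call a monoidal category {\em universal} if it contains $\bimod{B}$ for every algebra $B$.

An exact functor $\rX:\lmod{B}\to\lmod{A}$ is given by a bimodule which is projective over $B$. Hence it
has a left adjoint, given by the $B$-dual of this bimodule.

\begin{lemma}\label{lemtransport}
Let $\rX:\lmod{B}\to\lmod{A}$ be exact, full and faithful, with left adjoint $\rY$. Then
$\rY\rX\cong\mathrm{Id}$, and $N\mapsto\rX N\rY$ is an embedding of $\bimod{B}$ into $\bimod{A}$.
\end{lemma}

\begin{proof}
The counit $\rY\rX\to\mathrm{Id}$ is invertible because $\rX$ is full and faithful. It provides
associative isomorphisms $(\rX N\rY)(\rX N'\rY)\cong\rX NN'\rY$. Moreover,
\begin{displaymath}
\Hom(\rX N\rY,\rX N'\rY)\cong\Hom(N\rY,N'\rY)\cong\Hom(N\rY\rX,N')\cong\Hom(N,N'),
\end{displaymath}
where the middle isomorphism comes from the adjunction. This composite is inverse to the map induced by
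our functor.
\end{proof}

In particular, inflation of bimodules along a surjective algebra homomorphism is an embedding.

\section{Finitary $2$-categories versus bimodules}\label{s3}

\subsection{A $2$-full $2$-representation}\label{s3.1}

The left action of a monoidal category on itself is faithful, but usually not full. The natural
transformations which come from morphisms are those commuting with the right action. We therefore build
the right action into the category on which we act.

\begin{theorem}\label{thmfull}
For every finitary $2$-category $\cC$ there are an algebra $B$ and an embedding of $\cC$ into $\bimod{B}$
which sends $\mathbbm{1}$ to $B$. Consequently, a universal monoidal category contains every finitary
$2$-category.
\end{theorem}

\begin{proof}
We may assume that the monoidal category $\cC$ is strict. Let $T$ be the direct sum of representatives of
all its indecomposable objects. Note that $\mathbbm{1}\mid T$. Define a category $\mathcal{D}$ as follows:
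\begin{itemize}
\item objects are pairs $(X_0,X_1)$ of objects in $\cC$;
\item morphisms $(X_0,X_1)\to(Y_0,Y_1)$ are triples $(f_0,f_1,g)$, where $f_i:X_i\to Y_i$ and
$g:X_0T\to Y_1$;
\item $(f'_0,f'_1,g')\circ(f_0,f_1,g):=\big(f'_0\circ f_0,\ f'_1\circ f_1,\ g'\circ(f_0T)+f'_1\circ g\big)$.
\end{itemize}
This category is additive and has finite dimensional morphism spaces. Each of its objects is a summand of
a direct sum of copies of $(T,T)$. So its idempotent completion is equivalent to the category of
projective modules over $B:=\mathrm{End}_{\mathcal{D}}((T,T))^{\mathrm{op}}$. Extending endofunctors of
$\mathcal{D}$ to right exact endofunctors of $\lmod{B}$ is a full, faithful and monoidal operation.

Let $F\in\cC$ act on $\mathcal{D}$ by $(X_0,X_1)\mapsto(FX_0,FX_1)$ and
$(f_0,f_1,g)\mapsto(Ff_0,Ff_1,Fg)$. A morphism $\alpha:F\to G$ acts as the natural transformation with
components $(\alpha X_0,\alpha X_1,0)$. This action is monoidal. It is faithful, as one sees by
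evaluating at $(\mathbbm{1},0)$.

Let $\eta$ be any natural transformation from the action of $F$ to that of $G$. Its components at $(X,0)$
and $(0,X)$ are morphisms $\eta^0_X,\eta^1_X:FX\to GX$. They are natural in $X$ and determine $\eta$ by
additivity. Naturality with respect to $(0,0,\mathrm{id}):(X,0)\to(0,XT)$ gives
\begin{equation}\label{eqeta}
\eta^1_{XT}=\eta^0_XT.
\end{equation}
Set $\alpha:=\eta^0_{\mathbbm{1}}$. Then $\eta^1_T=\alpha T$. Since every $X$ is a summand of a direct sum
of copies of $T$, we get $\eta^1_X=\alpha X$ for all $X$. Now \eqref{eqeta} reads
$\eta^0_XT=\alpha XT$, and $\mathbbm{1}\mid T$ implies $\eta^0_X=\alpha X$. Thus the action is full.
\end{proof}

\subsection{A Kronecker algebra}\label{s3.2}

From now on, $K$ is the path algebra of the quiver with vertices $0,1$ and arrows
$a_0,a_1,\dots,a_{13}$ from $0$ to $1$. We denote by $U$ the span of the arrows. A $K$-module is called
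{\em normal} if $a_0:V_0\to V_1$ is bijective. Given endomorphisms $x_1,\dots,x_{13}$ of a vector space
$W$, we write $\langle W;x_1,\dots,x_{13}\rangle$ for the module with $W$ at both vertices on which $a_0$
acts as $x_0:=1$ and $a_j$ acts as $x_j$. Every normal module is isomorphic to one of this form.

Let $\Lambda:=\Bbbk\langle z_1,z_2,z_3\rangle$. The functor
\begin{displaymath}
\rE:\lmod{\Lambda}\to\lmod{K},\qquad W\mapsto\langle W;z_1,z_2,z_3,0,\dots,0\rangle,
\end{displaymath}
is exact, full and faithful.

Let $B$ be an algebra with basis $b_1,\dots,b_t$. We denote matrix units by $\epsilon_{ij}$. The algebra
$\mathrm{Mat}_t(B)$ is generated by the permutation matrix of a $t$-cycle, the matrix $\epsilon_{11}$
and $\mathrm{diag}(b_1,\dots,b_t)$, since the first two already give all matrix units. This defines a
surjection $\Lambda\to\mathrm{Mat}_t(B)$, and hence an exact, full and faithful functor
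\begin{displaymath}
\rX_B:\lmod{B}\to\lmod{K},\qquad V\mapsto\rE(V^{\oplus t}).
\end{displaymath}
All its values are normal. Let $\rY_B$ be its left adjoint. For $B=K$ we always use the basis of paths.
Lemma~\ref{lemtransport} gives the following.

\begin{corollary}\label{corK}
The functor $N\mapsto\rX_BN\rY_B$ embeds $\bimod{B}$ into $\bimod{K}$. In particular, $\bimod{K}$ is
universal.
\end{corollary}

\subsection{The shift functor}\label{s3.3}

Define a right exact endofunctor $\rS$ of $\lmod{K}$ by
\begin{equation}\label{eqS}
(\rS V)_0:=V_1,\qquad
(\rS V)_1:=\frac{U\otimes V_1}{\mathrm{span}\{a_j\otimes a_0v-a_0\otimes a_jv\,:\,v\in V_0,\ 1\leq j\leq13\}},
\end{equation}
where $a\in U$ acts by $w\mapsto a\otimes w$. The maps $v\mapsto a_0v$ at the vertex $0$ and
$w\mapsto a_0\otimes w$ at the vertex $1$ form a natural homomorphism $\nu_V:V\to\rS V$.

\begin{lemma}\label{lemS}
\hfill
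\begin{enumerate}[$($i$)$]
\item\label{lemS.1} If $V$ is normal, then $\nu_V$ is an isomorphism.
\item\label{lemS.2} For every algebra $B$ we have $\rS\rX_B\cong\rX_B$ and $\rY_B\rS\cong\rY_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $V=\langle W;x_1,\dots,x_{13}\rangle$, the relations in \eqref{eqS} say that
$a_j\otimes w=a_0\otimes x_jw$. This proves claim~\eqref{lemS.1} and the first half of
claim~\eqref{lemS.2}.

Now let $V$ be arbitrary and $V'=\langle W;x_1,\dots,x_{13}\rangle$. A homomorphism $V\to V'$ is
determined by its component $f:V_1\to W$ at the vertex $1$. The only conditions on $f$ are
$fa_j=x_jfa_0$ for all $j$. A homomorphism $\rS V\to V'$ is determined by its component $f:V_1\to W$ at
the vertex $0$. The only condition is that $a_j\otimes w\mapsto x_jf(w)$ be well defined, which again
means $fa_j=x_jfa_0$ for all $j$. Composition with $\nu_V$ matches these two descriptions. So
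$\Hom_K(\rS V,V')\to\Hom_K(V,V')$ is bijective whenever $V'$ is normal. Taking for $V'$ the values of
$\rX_B$, we see by adjunction that $\rY_B(\nu_V)$ is an isomorphism.
\end{proof}

\section{Generators for categories of bimodules}\label{s4}

\subsection{Elementary functors}\label{s4.1}

For a subset $\Sigma\subset\Bbbk$, let $\mathbf{G}(\Sigma)$ be the set of the following endofunctors of
$\lmod{K}$.
\begin{enumerate}[(E1)]
\item Choose $d\in\{1,2\}$ and $d\times d$ matrices $c_{ij}$, for $0\leq i,j\leq13$, with entries in
$\Sigma\cup\{0,1,-1\}$. Send $V$ to the module $(\Bbbk^d\otimes V_0,\Bbbk^d\otimes V_1)$ on which $a_i$
acts as $\sum_jc_{ij}\otimes a_j$.
\item Choose $1\leq i,j\leq13$. Send $V$ to the module $(V_0,(\rS V)_1)$ on which $a_j$ acts by
$v\mapsto a_i\otimes a_jv$, while $a_l$, for $l\neq j$, acts by $v\mapsto a_0\otimes a_lv$.
\item Send $V$ to the quotient of $\rS V$ by the submodule generated by the subspace
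$a_1V_0+a_2V_0+a_3V_0$ of $V_1=(\rS V)_0$.
\item The functors $\rX_K$ and $\rY_K$.
\end{enumerate}
All these functors are right exact. For (E3) this holds because it is the cokernel of a natural map
$Ke_0\otimes V_0^{\oplus3}\to\rS V$. So they are $K$-$K$--bimodules. The set $\mathbf{G}(\Sigma)$ is
finite if $\Sigma$ is finite. Only the bimodules (E1) depend on $\Sigma$, and their dimensions are at most
$2\dim K$. Hence the dimensions of all bimodules in $\mathbf{G}(\Bbbk)$ are bounded.

On a module $\langle W;x_1,\dots,x_{13}\rangle$ we identify $(\rS V)_1$ with $W$ via
$a_l\otimes w\mapsto x_lw$. Then (E2) replaces $x_j$ by $x_ix_j$ and keeps the other operators. If
$W':=x_1W+x_2W+x_3W$ is stable under all $x_j$, then (E3) replaces $W$ by $W/W'$, with the induced
operators.

Let $\Bbbk_{\Sigma}$ be the subfield generated by $\Sigma$. A bimodule over $K$, respectively over
$\Lambda$, is {\em defined over} $\Bbbk_{\Sigma}$ if it has a basis in which all paths, respectively all
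$z_j$, act on both sides by matrices with entries in $\Bbbk_{\Sigma}$.

\subsection{Bimodules over the free algebra}\label{s4.2}

The following is the key step.

\begin{proposition}\label{propprogram}
Let $N$ be a $\Lambda$-$\Lambda$--bimodule defined over $\Bbbk_{\Sigma}$. Then there are
$\rG_1,\dots,\rG_s\in\mathbf{G}(\Sigma)$ such that
\begin{displaymath}
\rG_s\cdots\rG_1\rE(W)\cong\rE(N\otimes_{\Lambda}W)
\end{displaymath}
naturally in $W\in\lmod{\Lambda}$, and such that all modules $\rG_j\cdots\rG_1\rE(W)$ are normal.
\end{proposition}

\begin{proof}
Choose $m=2^h\geq\dim N$. Using a basis defined over $\Bbbk_{\Sigma}$, identify $N$ with a coordinate
subspace of $\Bbbk^m$, and let $\pi$ be the coordinate projection onto $N$. Let $\lambda_j$ and $\rho_j$
be the left and the right action of $z_j$ on $N$, extended by zero on $\ker\pi$. Let $\mathcal{O}$ be the
unital subring generated by $\Sigma$. Choose a non-zero $q\in\mathcal{O}$ such that all $q\lambda_j$ and
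$q\rho_j$ have entries in $\mathcal{O}$.

We now apply a sequence of elementary functors to $\rE(W)$. The sequence does not depend on $W$, and all
identifications are natural in $W$. Until the very last functor, $a_0$ acts as the identity.

{\bf Step~1.} Use (E1) to set $x_4$ and $x_5$ equal to $1$. Then apply $h$ times the functor (E1) with
$d=2$ whose arrows are
\begin{displaymath}
1\otimes a_j\ \text{ for }j\neq4,5,\qquad
\epsilon_{21}\otimes a_0+\epsilon_{12}\otimes a_4\ \text{ for }j=4,\qquad
\epsilon_{11}\otimes a_5\ \text{ for }j=5.
\end{displaymath}
If $\sigma$ is the permutation matrix of an $r$-cycle, then $\epsilon_{21}\otimes1+\epsilon_{12}\otimes\sigma$
is the permutation matrix of a $2r$-cycle. So we arrive at the space $\Bbbk^m\otimes W$ with operators
\begin{displaymath}
x_j=1\otimes z_j\ \ (1\leq j\leq3),\qquad x_4=\sigma\otimes1,\qquad x_5=\epsilon_{11}\otimes1,\qquad
x_6=\dots=x_{13}=0,
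\end{displaymath}
where $\sigma$ is the permutation matrix of an $m$-cycle.

{\bf Step~2.} Using (E1), we can set $x_6$ equal to $1$, multiply it by an element of $\Sigma$, and add
$\pm x_6$ to any of $x_7,\dots,x_{13}$. Using (E2), we can multiply $x_6$ on the left by any of
$x_1,\dots,x_5$. None of this changes $x_1,\dots,x_5$. Adding one monomial at a time, we can thus make
$x_7,\dots,x_{13}$ equal to any prescribed non-commutative polynomials in $x_1,\dots,x_5$ over
$\mathcal{O}$. Every matrix unit has the form $\sigma^a\epsilon_{11}\sigma^b$. Hence we can make them equal
to $d_1,d_2,d_3,l_1,l_2,l_3,q$, where
\begin{displaymath}
d_j:=(q\rho_j+1-\pi)\otimes1-q\pi\otimes z_j,\qquad l_j:=q\lambda_j\otimes1.
\end{displaymath}
One more functor (E1) now gives the module
\begin{displaymath}
\langle\Bbbk^m\otimes W;d_1,d_2,d_3,l_1,l_2,l_3,q,0,\dots,0\rangle.
\end{displaymath}

{\bf Step~3.} Let $W'$ be the sum of the images of $d_1$, $d_2$ and $d_3$. It is stable under each $d_j$.
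It is also stable under each $l_j$, because $l_j$ commutes with all $d_i$. The operator $d_j$ is the
identity on $\ker\pi\otimes W$ and equals $q(\rho_j\otimes1-1\otimes z_j)$ on $N\otimes W$. Therefore
$(\Bbbk^m\otimes W)/W'=N\otimes_{\Lambda}W$.

Apply (E3). Then apply the functor (E1) which uses $a_7,a_4,a_5,a_6$ as the new $a_0,a_1,a_2,a_3$ and
sets all other arrows to zero. The result has $N\otimes_{\Lambda}W$ at both vertices, and its arrows act as
$q,qz_1,qz_2,qz_3,0,\dots,0$. Rescaling by $q$ at the vertex $0$ identifies it with
$\rE(N\otimes_{\Lambda}W)$.
\end{proof}

\subsection{Bimodules over the Kronecker algebra}\label{s4.3}

\begin{theorem}\label{thmgen}
Let $M$ be a $K$-$K$--bimodule defined over $\Bbbk_{\Sigma}$. Then there are
$\rG_0,\dots,\rG_{s+1}\in\mathbf{G}(\Sigma)$ such that
\begin{displaymath}
M\cong\rG_{s+1}\cdots\rG_1\rG_0\qquad\text{and}\qquad
\rS M\rS\cong(\rS\rG_{s+1}\rS)\cdots(\rS\rG_1\rS)(\rS\rG_0\rS).
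\end{displaymath}
\end{theorem}

\begin{proof}
Let $t=\dim K$. Through the surjection $\Lambda\to\mathrm{Mat}_t(K)$, the space $N:=\mathrm{Mat}_t(M)$
is a $\Lambda$-$\Lambda$--bimodule defined over $\Bbbk_{\Sigma}$. We have
$N\otimes_{\Lambda}V^{\oplus t}\cong(M\otimes_KV)^{\oplus t}$ naturally in $V\in\lmod{K}$. So
Proposition~\ref{propprogram} gives $\rG_s\cdots\rG_1\rX_K\cong\rX_KM$. With $\rG_0:=\rX_K$ and
$\rG_{s+1}:=\rY_K$, the first isomorphism follows from $\rY_K\rX_K\cong\mathrm{Id}$.

For $0\leq j\leq s$, all values of $\rG_j\cdots\rG_0$ are normal. By Lemma~\ref{lemS}\eqref{lemS.1},
inserting $\rS^2$ between $\rG_{j+1}$ and $\rG_j$ does not change the composition up to isomorphism. This
gives the second isomorphism.
\end{proof}

From now on, $\rG$ denotes the direct sum of all bimodules in the finite set $\mathbf{G}(\varnothing)$.

\begin{corollary}\label{corgen}
Assume that $\Bbbk$ is minimal. For every $K$-$K$--bimodule $M$ there is $r\geq1$ such that $M\mid\rG^r$
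and $\rS M\rS\mid(\rS\rG\rS)^r$.
\end{corollary}

\begin{proof}
Let $\Bbbk_0=\Bbbk_{\varnothing}$ be the prime field. The bimodule $M$ has a form $M_1$ over some finite
extension $\Bbbk_1\subset\Bbbk$ of $\Bbbk_0$. As $\Bbbk_0$ is perfect, $\Bbbk_1\otimes_{\Bbbk_0}\Bbbk$ is a
product of copies of $\Bbbk$, indexed by the field homomorphisms $\Bbbk_1\to\Bbbk$. Hence
$M\cong M_1\otimes_{\Bbbk_1}\Bbbk$ is a summand of $M_1\otimes_{\Bbbk_0}\Bbbk$. The latter is defined over
$\Bbbk_0$, so Theorem~\ref{thmgen} applies to it.
\end{proof}

\subsection{Bimodules over controlled wild algebras}\label{s4.4}

An algebra $A$ is {\em controlled wild}, see \cite{Han}, if there are an exact faithful functor
$\mathrm{H}:\lmod{\Bbbk\langle z_1,z_2\rangle}\to\lmod{A}$ and a full additive subcategory
$\mathcal{X}\subset\lmod{A}$ such that
\begin{equation}\label{eqcontrol}
\Hom_A(\mathrm{H}V,\mathrm{H}W)=\mathrm{H}(\Hom(V,W))\oplus\Hom_A(\mathrm{H}V,\mathrm{H}W)_{\mathcal{X}}
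\end{equation}
for all $V$ and $W$. Here the last summand consists of the maps factoring through $\mathcal{X}$, and it is
required to lie in the radical. If one can take $\mathcal{X}=0$, then $A$ is {\em strictly wild}. Wild
hereditary algebras are strictly wild.

\begin{theorem}\label{thmwild}
Assume that $\Bbbk$ is minimal and $A$ is controlled wild. Then there is an $A$-$A$--bimodule $\rG_A$ such
that every $A$-$A$--bimodule is a direct summand of a tensor power of $\rG_A$.
\end{theorem}

\begin{proof}
There is an exact, full and faithful functor from $\lmod{K}$ to $\lmod{\Bbbk\langle z_1,z_2\rangle}$, see
\cite{Br}. Let $\rX:\lmod{K}\to\lmod{A}$ be its composition with $\mathrm{H}$, and let $\rY$ be the left
adjoint of $\rX$. The decomposition \eqref{eqcontrol} is natural in both arguments. So $\Hom_K(V,W)$ is a
natural retract of $\Hom_A(\rX V,\rX W)\cong\Hom_K(\rY\rX V,W)$. The Yoneda lemma gives
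$\mathrm{Id}\mid\rY\rX$. This is the usual criterion for separable functors, see \cite{Ra}.

Set
\begin{displaymath}
\rG_A:=\rY_A\rY\oplus\rX\rG\rY\oplus\rX\rX_A.
\end{displaymath}
Given an $A$-$A$--bimodule $N$, Corollary~\ref{corgen} provides $r$ with $\rX_AN\rY_A\mid\rG^r$. As
$\rY_A\rX_A\cong\mathrm{Id}$, we get $N\mid\rY_A\rG^r\rX_A$. As $\mathrm{Id}\mid\rY\rX$, the latter is a
summand of $(\rY_A\rY)(\rX\rG\rY)^r(\rX\rX_A)$, and hence of $\rG_A^{r+2}$.
\end{proof}

\section{Dual projection functors for quivers with relations}\label{s5}

By an {\em oriented graph} we mean a finite directed graph with no loops and at most one edge between any
two vertices. An algebra has {\em shape} $\Gamma$ if it is of the form $\Bbbk Q/R$, where $R$ is
admissible and $Q$ is obtained from $\Gamma$ by replacing each edge by a non-empty finite set of parallel
arrows. The maximal ideal $J_i$ of such an algebra is spanned by all paths other than $e_i$.

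\subsection{Quivers without oriented cycles}\label{s5.1}

For non-hereditary algebras, a tensor product of ideals need not be an ideal. Nevertheless, the
finiteness result of \cite[Subsection~5.5]{GM2} survives as long as there are no oriented cycles.

\begin{proposition}\label{propacyclic}
Let $A=\Bbbk Q/R$, where $Q$ is connected and has no oriented cycles, and $R$ is admissible. Then any
finite set of dual projection functors has only finitely many compositions, up to isomorphism. In
particular, $\cF_A$ is finitary, and $\cP_A$ is finitary if $A$ has finitely many ideals up to
isomorphism.
\end{proposition}

\begin{proof}
The algebra $H:=\Bbbk Q$ is finite dimensional and hereditary. So the multiplication map identifies a
tensor product of ideals of $H$ with their product. For ideals $I_1,\dots,I_m$ of $H$ containing $R$,
right exactness of the tensor product now gives
\begin{equation}\label{eqtensor}
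(I_1/R)\otimes_A\cdots\otimes_A(I_m/R)\cong
\frac{I_1\cdots I_m}{\sum_{j=1}^mI_1\cdots I_{j-1}RI_{j+1}\cdots I_m}.
\end{equation}
Let $\mathcal{S}$ be the monoid of ideals of $H$ generated by $R$ and by the preimages of the given
ideals. In any product of generators, the initial subproducts form a descending chain. A factor at which
this chain does not drop can be deleted. So every element of $\mathcal{S}$ is a product of at most
$\dim H$ generators, and $\mathcal{S}$ is finite. In \eqref{eqtensor}, the numerator belongs to
$\mathcal{S}$ and the denominator is the sum of a subset of $\mathcal{S}$. This proves the first claim.
The rest follows, since the bimodule $A$ is indecomposable.
\end{proof}

\subsection{The cyclic algebra of a bimodule}\label{s5.2}

Fix $n\geq3$ and a $K$-$K$--bimodule $M$ with $\rS M\rS\neq0$. We are going to encode $\rS M\rS$ in the
relations of an algebra whose shape is the oriented $n$-cycle. Define right $K$-modules
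\begin{gather*}
N_0:=e_0K,\qquad N_1:=e_1K,\qquad N_n:=e_0\rS M\rS,\qquad N_{n+1}:=e_1\rS M\rS,\\
N_2=\dots=N_{n-1}:=N_1\oplus N_n.
\end{gather*}
Set $U_j:=\Hom_K(N_j,N_{j+1})$ for $0\leq j\leq n-1$, so that $U_0=U$. Set also $U_n:=U$, acting from $N_n$
to $N_{n+1}$ by left multiplication. For $1\leq j\leq n$, let $R_j$ be the kernel of the composition map
$U_j\otimes U_{j-1}\to\Hom_K(N_{j-1},N_{j+1})$.

\begin{lemma}\label{lemexact}
For $1\leq j\leq n$, the following sequence is exact:
\begin{displaymath}
R_j\otimes N_{j-1}\to U_j\otimes N_j\to N_{j+1}\to0.
\end{displaymath}
\end{lemma}

\begin{proof}
Let $C_j$ be the kernel of the evaluation map $U_j\otimes N_j\to N_{j+1}$. Since
$U_j\otimes U_{j-1}=\Hom_K(N_{j-1},U_j\otimes N_j)$, we have $R_j=\Hom_K(N_{j-1},C_j)$. So we have to show
that the evaluation is surjective and that $C_j$ is generated by $N_{j-1}$.

By \eqref{eqS}, we have $e_0\rS=N_1$, and $e_1\rS$ is a quotient of $U\otimes N_1$. Hence $P\otimes_K\rS$
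is generated by $N_1$ for every right $K$-module $P$. In particular, $N_1,\dots,N_n$ are generated by
$N_1$. We also note that $N_1\mid N_{j-1}$ for $2\leq j\leq n$.

For $j=1$, the evaluation is surjective because $N_2$ is generated by $N_1$. It becomes bijective after
right multiplication by $e_1$. Thus $C_1e_1=0$, which means that $C_1$ is a direct sum of copies of $N_0$.

For $2\leq j\leq n-1$, we have $N_{j+1}\mid N_j$, so the evaluation is a split surjection. Therefore $C_j$
is a summand of $U_j\otimes N_j$, and it is generated by $N_1$.

For $j=n$, apply \eqref{eqS} to the left module $M\rS$. It shows that the evaluation is surjective and that
$C_n$ is a quotient of $(e_0M\rS)^{\oplus13}$. So $C_n$ is generated by $N_1$ as well.
\end{proof}

As $\rS M\rS\neq0$, Lemma~\ref{lemexact} shows that $N_n\neq0$ and that all $U_j$ are non-zero. Let $Q$ be
the quiver with vertex set $\mathbb{Z}/n\mathbb{Z}$ whose arrows from $j$ to $j+1$ form a basis of $U_j$.
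From here on we read the indices of $U_j$ and $R_j$ modulo $n$, and we view $R_j$ as a space of linear
combinations of paths $j-1\to j\to j+1$. Define
\begin{displaymath}
A(M,n):=\Bbbk Q/(R_1,\dots,R_n,\ \text{all paths of length }n).
\end{displaymath}
Its shape is the oriented $n$-cycle. In the rest of this section we write $A=A(M,n)$.

Let $\Res:\lmod{A}\to\lmod{K}$ be the restriction to the vertices $0,1$ and the arrows in $U_0$. Let
$\Theta:\lmod{K}\to\lmod{A}$ be the extension by zero. Then $\Theta$ is full and faithful, and
$\Res\,\Theta=\mathrm{Id}$.

\begin{lemma}\label{lemembed}
For every algebra $B$, the functor $N\mapsto\Theta\rX_BN\rY_B\Res$ is an embedding of $\bimod{B}$ into
$\bimod{A}$.
\end{lemma}

\begin{proof}
Compatibility with products follows from Corollary~\ref{corK} and $\Res\,\Theta=\mathrm{Id}$. Let
$P=\rX_BN\rY_B$ and $P'=\rX_BN'\rY_B$. The functor $\Res$ is given by the bimodule $eA$, where
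$e=e_0+e_1$. Hence
\begin{align*}
\Hom(\Theta P\,\Res,\Theta P'\Res)&\cong\Hom_{K\text{-}A}(P\otimes_KeA,P'\otimes_KeA)\\
&\cong\Hom_{K\text{-}K}(P,P'\otimes_KeAe).
\end{align*}
The space $e_0Ae_1$ is spanned by paths of length $n-1$, so all arrows annihilate it on both sides.
Therefore $eAe=K\oplus e_0Ae_1$ as a $K$-$K$--bimodule, and as a left module $e_0Ae_1$ is a direct sum of
copies of the simple module $L_0$ at the vertex $0$. There are no non-zero maps from $L_0$ to a normal
module, so $\rY_BL_0=0$. It follows that $P'\otimes_KeAe=P'$. Our functor is thus full and faithful by
Corollary~\ref{corK}.
\end{proof}

\subsection{Going around the cycle}\label{s5.3}

Much like a reflection functor of \cite{BGP}, the functor $\rF_i$ replaces the space at one vertex by a
cokernel. We use this to compute $N_2,N_3,\dots,N_{n+1}$ one after another. Set
\begin{displaymath}
\rZ_0:=\rF_{n+1}^2\rF_n^2\cdots\rF_3^2\rF_2^2\qquad\text{and}\qquad\rZ:=\rF_{n-1}\cdots\rF_2\rZ_0,
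\end{displaymath}
with indices taken modulo $n$. For example, $\rZ=\rF_2\rF_1^2\rF_0^2\rF_2^2$ if $n=3$.

\begin{proposition}\label{propcycle}
There is an isomorphism $\rZ\cong\Theta\,\rS M\rS\,\Res$.
\end{proposition}

\begin{proof}
Let $V\in\lmod{A}$. For $l\neq i$ we have $e_lJ_i=e_lA$. So $\rF_i$ changes neither the spaces at such
vertices nor the arrows between them. The right module $e_iJ_i$ is the quotient of
$U_{i-1}\otimes e_{i-1}A$ by the submodule generated by the defining relations ending at $i$. These are
$R_{i-1}$ and the cycles of length $n$ at $i$. Therefore
\begin{equation}\label{eqF}
(\rF_iV)_i=\frac{U_{i-1}\otimes V_{i-1}}{R_{i-1}V_{i-2}+U_{i-1}\otimes(e_{i-1}Ae_i)V_i},
\end{equation}
where $R_{i-1}V_{i-2}$ denotes the image of $R_{i-1}\otimes V_{i-2}$, and $u\in U_{i-1}$ acts by
$v\mapsto u\otimes v$.

In particular, $(\rF_iV)_i$ is spanned by images of arrows. Hence it is annihilated by $e_{i-1}Ae_i$,
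which is spanned by paths of length $n-1$. Since $n\geq3$, the vertices $i-1$ and $i-2$ differ from $i$.
Applying \eqref{eqF} to $\rF_iV$, we obtain
\begin{equation}\label{eqF2}
(\rF_i^2V)_i=\mathrm{Coker}\big(R_{i-1}\otimes V_{i-2}\to U_{i-1}\otimes V_{i-1}\big).
\end{equation}

Set $V':=\Res\,V$. We claim that, for $0\leq j\leq n$, the module $\rF_{j+1}^2\cdots\rF_2^2V$ has the spaces
$N_j\otimes_KV'$ and $N_{j+1}\otimes_KV'$ at the vertices $j$ and $j+1$, with $U_j$ acting by evaluation.
For $j=0$ the composition is empty and the claim is clear. The induction step follows from \eqref{eqF2}
and from Lemma~\ref{lemexact}, tensored with $V'$. All identifications are natural in $V$. For $j=n$ we get
$\Res\,\rZ_0\cong\rS M\rS\,\Res$.

Let $W:=\rZ_0V$. For $2\leq j\leq n$, the factors of $\rZ_0$ applied after $\rF_{j+1}^2$ do not touch the
vertices $j$ and $j+1$. So $W_{j+1}=U_jW_j$ for these $j$, and hence $W_1=(e_1Ae_2)W_2$. Now \eqref{eqF}
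gives $(\rF_2W)_2=0$. By \eqref{eqF} again, the functors $\rF_3,\dots,\rF_{n-1}$ successively put zero at
the vertices $3,\dots,n-1$. None of these steps affects the restriction to $K$. Thus
$\rZ\cong\Theta\,\Res\,\rZ_0$, which completes the proof.
\end{proof}

\subsection{Adding vertices and edges}\label{s5.4}

\begin{lemma}\label{lemextend}
Let $\Gamma$ be an oriented graph whose shortest oriented cycle has length $n$. Then there are an algebra
$\hat{A}$ of shape $\Gamma$ and a surjection $\hat{A}\to A$ such that the inflation of $\rZ$ belongs to
$\cF_{\hat{A}}$.
\end{lemma}

\begin{proof}
Identify the shape of $A$ with a shortest oriented cycle in $\Gamma$. A chord would give a shorter
oriented cycle, so every other edge of $\Gamma$ has an endpoint outside our cycle. Define $\hat{A}$ by
adding to the presentation of $A$ the remaining vertices, one arrow for each remaining edge, and the
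relations that every path of length two containing a new arrow is zero.

As a vector space, $\hat{A}=A\oplus I$, where $I$ is the ideal spanned by the new vertices and arrows. For
$i$ on the cycle, the corresponding maximal ideal of $\hat{A}$ is $\hat{J}_i=J_i\oplus I$. Write
$\rZ=J_{i_1}\otimes_A\cdots\otimes_AJ_{i_m}$ and set
$\hat{\rZ}:=\hat{J}_{i_1}\otimes_{\hat{A}}\cdots\otimes_{\hat{A}}\hat{J}_{i_m}$. The projections
$\hat{J}_i\to J_i$ induce a homomorphism $\hat{\rZ}\to\rZ$ of $\hat{A}$-$\hat{A}$--bimodules. The
inclusions $J_i\subset\hat{J}_i$ induce a section which commutes with both actions of $A$. It is enough to
show that $I$ annihilates the image of this section on both sides, for then $\rZ\mid\hat{\rZ}$.

The image is spanned by tensors $p_1\otimes\cdots\otimes p_m$, where $p_l\in J_{i_l}$ is a path in $Q$.
Such a tensor is annihilated on the left by the new vertices and by the arrows starting at them. Let $b$ be
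a new arrow from a vertex $j$ of the cycle to a new vertex $o$. We have $bp_l=0$ unless $p_l=e_j$. If
$p_1=e_j$, then, since $e_o\in\hat{J}_{i_1}$, we have
\begin{displaymath}
bp_1\otimes p_2\otimes\cdots\otimes p_m=e_o\otimes bp_2\otimes\cdots\otimes p_m.
\end{displaymath}
In this way $b$ moves to the first factor $p_l\neq e_j$ and annihilates it. Such a factor exists, because
$j$ occurs among $i_1,\dots,i_m$. The argument on the right is symmetric.
\end{proof}

\section{Universality of $\cP_A$ and $\cF_A$}\label{s6}

\subsection{The main results}\label{s6.1}

\begin{theorem}\label{thmmain1}
Over every algebraically closed field there is a connected algebra $A$ with two simple modules such that
$\cP_A$ is universal. In particular, $\cP_A$ contains every finitary $2$-category.
\end{theorem}

\begin{proof}
Let $c$ bound the dimensions of the bimodules in $\mathbf{G}(\Bbbk)$. Each of them is isomorphic to a
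subbimodule of
\begin{displaymath}
D:=\Hom_{\Bbbk}(K\otimes K^{\mathrm{op}},\Bbbk)^{\oplus c}.
\end{displaymath}
Let $A:=K\oplus D$ be the trivial extension, in which $D$ is an ideal with square zero. It is connected and
has two simple modules. A subbimodule of $D$ is an ideal of $A$, and its $A$-$A$--bimodule structure is
obtained by inflation along $A\to K$. So the inflations of all elementary functors are dual projection
functors.

Inflation is an embedding. By Theorem~\ref{thmgen} with $\Sigma=\Bbbk$, it sends the whole of $\bimod{K}$
into $\cP_A$. It remains to apply Corollary~\ref{corK} and Theorem~\ref{thmfull}.
\end{proof}

\begin{theorem}\label{thmmain2}
Let $\Gamma$ be a connected oriented graph.
\begin{enumerate}[$($i$)$]
\item\label{main.1} If $\Gamma$ has no oriented cycles, then $\cF_A$ is finitary for every algebra $A$ of
shape $\Gamma$.
\item\label{main.2} If $\Gamma$ has an oriented cycle, then every finitary $2$-category is contained in
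$\cF_A$ for some algebra $A$ of shape $\Gamma$.
\item\label{main.3} If $\Gamma$ has an oriented cycle and $\Bbbk$ is minimal, then there is one algebra $A$
of shape $\Gamma$ such that $\cF_A$ is universal, and hence contains all finitary $2$-categories.
\end{enumerate}
\end{theorem}

\begin{proof}
Claim~\eqref{main.1} is part of Proposition~\ref{propacyclic}.

Assume that $\Gamma$ has an oriented cycle and let $n\geq3$ be the length of a shortest one. For a bimodule
$M$ with $\rS M\rS\neq0$, let $\hat{A}\to A(M,n)$ be as in Lemma~\ref{lemextend}. By
Proposition~\ref{propcycle} and $\Res\,\Theta=\mathrm{Id}$, we have
$\rZ^r\cong\Theta(\rS M\rS)^r\Res$ for all $r\geq1$. Consider the embedding of Lemma~\ref{lemembed}, followed
by inflation to $\hat{A}$. It sends a $B$-$B$--bimodule $N$ into $\cF_{\hat{A}}$ as soon as
\begin{equation}\label{eqcond}
\rX_BN\rY_B\mid(\rS M\rS)^r\quad\text{ for some }r\geq1.
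\end{equation}
Recall that $\rX_BN\rY_B\cong\rS\rX_BN\rY_B\rS$ by Lemma~\ref{lemS}\eqref{lemS.2}.

To prove claim~\eqref{main.2}, embed the given $2$-category into some $\bimod{B}$ by
Theorem~\ref{thmfull}. Let $T$ be the direct sum of the images of its indecomposable $1$-morphisms, and take
$M:=\rX_BT\rY_B$. Then \eqref{eqcond} holds, with $r=1$, for all summands $N$ of $T$.

To prove claim~\eqref{main.3}, take $M:=\rG$. By Corollary~\ref{corgen}, condition~\eqref{eqcond} then holds
for all $B$ and all $N$.
\end{proof}

For a tree, the functors $\rF_i$ generate a finite monoid with trivial subgroups. For an oriented triangle we
have the following.

\begin{corollary}\label{corthree}
Assume that $\Bbbk$ is minimal and let $A=A(\rG,3)$. Consider the isomorphism classes of indecomposable
summands of compositions of the three special dual projection functors. Every finite monoid, and every group
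$\mathrm{GL}_d(\Bbbk)$, is isomorphic to a set of such classes which is closed under composition.
\end{corollary}

\begin{proof}
By the proof of Theorem~\ref{thmmain2}, the category $\cF_A$ is universal. Embeddings preserve
indecomposability and reflect isomorphisms. A finite monoid consists of the indecomposable $1$-morphisms of
its linearization, which is finitary, see \cite[Subsection~4.5]{GM2}. The group $\mathrm{GL}_d(\Bbbk)$ acts
faithfully on the commutative local algebra $B=\Bbbk[y_1,\dots,y_d]/(y_1,\dots,y_d)^2$. The corresponding
twists of the identity bimodule are indecomposable and pairwise non-isomorphic, and they compose according
to the group law.
\end{proof}

\subsection{Necessary conditions}\label{s6.2}

The numbers of simple modules above are the smallest possible. Over a local algebra, the tensor product of
two non-zero bimodules is non-zero, while over $\Bbbk\times\Bbbk$ it can vanish. So one simple module is not
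enough in Theorem~\ref{thmmain1}. An oriented graph with fewer than three vertices has no oriented cycles and
falls under Theorem~\ref{thmmain2}\eqref{main.1}.

Some restriction on the field is needed in Theorem~\ref{thmwild} and in
Theorem~\ref{thmmain2}\eqref{main.3}. Indeed, finitely many bimodules generate only countably many
isomorphism classes, whereas $\Bbbk[y]/(y^2)$ has a family of pairwise non-isomorphic bimodules indexed by
$\Bbbk\setminus\{0\}$.

Finally, wildness cannot be avoided.

\begin{proposition}\label{propwild}
If $\bimod{A}$ is universal, then $A$ is wild. If $A$ is strictly wild, then $\bimod{A}$ is universal. In
particular, a hereditary algebra is wild if and only if its category of bimodules is universal.
\end{proposition}

\begin{proof}
The second claim follows from Lemma~\ref{lemtransport}, Corollary~\ref{corK} and \cite{Br}. To prove the
first one, let $\Phi$ be an embedding of $\bimod{K}$ into $\bimod{A}$. Let $L$ be a simple $K$-module and
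$L^*$ its $\Bbbk$-dual. Left multiplication on the second factor is an action of $K$ by endomorphisms of the
bimodule $L\otimes K$. Through this action, $P:=\Phi(L\otimes K)$ becomes a $K$-$A$--bimodule. For
$V\in\lmod{K}$ we have isomorphisms of $K$-modules
\begin{displaymath}
P\otimes_A\Phi(V\otimes L^*)\cong\Phi(L\otimes V\otimes L^*)\cong V\otimes\Phi(L\otimes L^*).
\end{displaymath}
Since $\Phi(L\otimes L^*)\neq0$, every $V$ is a summand of a value of $P\otimes_A{}_-$. So $A$ is not of
finite representation type.

Now consider $P\otimes_A{}_-$ on modules of arbitrary dimension. It commutes with products and direct limits.
The definable subcategory generated by its image is closed under summands and direct limits, so it consists of
all $K$-modules. Gregory and Prest \cite{GP} proved that, if a functor with these properties exists and the
source algebra is tame, then so is the target algebra. As $K$ is wild, $A$ is wild too.
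\end{proof}

The universal algebras constructed in this paper have multiple arrows, and hence infinitely many ideals.

\begin{problem}
{\rm
Which finitary $2$-categories are contained in $\cP_A$ for some algebra $A$ with finitely many two-sided
ideals?
}
\end{problem}

\end{document}
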